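\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

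\title{\textbf{Effective very ampleness of adjoint linear systems\\ on irregular threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $L$ be an ample divisor on a complex projective manifold $X$ of dimension $n$. A basic question about the multiples of $L$ is when they begin to embed $X$. For $|mL|$ the answer depends on the intersection numbers of $L$ and $K_X$. For the adjoint system $|K_X+mL|$ it should not depend on $L$ at all: Fujita \cite{Fuj} conjectured that this system is base point free for $m\geq n+1$ and very ample for $m\geq n+2$. In low dimensions the very ampleness part is classical.
\begin{enumerate}
\item[$\bullet$] On a curve, $K_X+3L$ is very ample by the Riemann--Roch theorem.
\item[$\bullet$] On a surface, $K_X+4L$ is very ample by Reider's theorem \cite{Rei}. Tan \cite{Tan} extended Reider's method to $|mL+T|$ for an arbitrary divisor $T$.
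\end{enumerate}

In higher dimensions the two halves of the conjecture have fared differently. Freeness was proved for threefolds by Ein and Lazarsfeld \cite{EL1}. In general, Angehrn and Siu \cite{AS} gave quadratic bounds for freeness and for separation of points, Han \cite{Han} gave a linear bound for freeness, and the preprint \cite{OAI} proves the bound $n+1$.

The separation of tangent vectors is much less understood. Demailly \cite{Dem} and Siu \cite{Siu1} found bounds depending only on $n$ for $2K_X+mL$. For $K_X+mL$ itself, the criteria of \cite{Dem,ELN} involve the negativity of the tangent bundle relative to $L$. If the Albanese map is finite, then $3(K_X+L)$ is very ample by Pareschi and Popa \cite{PP3}. The conjecture is known for special classes such as abelian varieties, toric varieties and projective bundles over curves (see \cite{Dao}). A method for a general bound is indicated in \cite{Siu2}, but I know of no published proof of a bound independent of $L$ for an arbitrary threefold.

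In this note we prove such a bound on every irregular threefold, for line bundles that are general in their numerical class.

\begin{definition}
Let $X$ be a smooth projective threefold with $q(X)=h^1(\sO_X)>0$, and let $a:X\to A$ be its Albanese map. An irreducible surface $S\subset X$ is called \emph{vertical} if $a(S)$ is a point. We denote by $\mu(X)$ the largest multiplicity of a vertical surface along a curve, and put $\mu(X)=1$ if there is no vertical surface. Set
$$
m(X)=\max\{\,162,\ 23\mu(X)+1\,\}.
$$
\end{definition}

Only finitely many vertical surfaces are singular, so $\mu(X)$ is finite. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective threefold with $q(X)>0$, let $L$ be any ample divisor on $X$, and let $m\geq m(X)$. Then
$$
K_X+mL+\alpha
$$
is very ample for all $\alpha$ outside a proper closed subset of $\Pic^0(X)$. If the Albanese variety is simple, it is very ample for all but finitely many $\alpha$.
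\end{theorem}

The bound involves neither $L$ nor $K_X$, and in most situations it is an absolute constant.

\begin{corollary}\label{cor1}
Assume that $q(X)>0$ and $\mu(X)\leq 7$. Let $L$ be an ample divisor which is general in its class modulo $\Pic^0(X)$. Then $K_X+mL$ is very ample for all $m\geq 162$. This applies in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $X$ has a morphism to an abelian variety with fibers of dimension $\leq 1$.
\item[\rm(2)] $X$ is fibered over a curve of positive genus, and the irreducible components of the reduced fibers are normal or have normal crossings.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor2}
Every irregular threefold has a smooth projective birational model $X$ with the following property. For every ample divisor $L$ on $X$ which is general in its class modulo $\Pic^0(X)$, the divisor $K_X+mL$ is very ample for all $m\geq162$.
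\end{corollary}

These results fall short of Fujita's conjecture for threefolds in three ways. Regular threefolds are not covered, special twists $\alpha$ are excluded, and the bound is not $5$.

Here is the idea of the proof. The difficulty comes from curves of small degree which are very singular at a point $x$, and which cannot be removed from the zero locus of a multiplier ideal. Counting the generators of that ideal shows that such curves can obstruct only one tangent direction, and only at finitely many points. The one-dimensional obstruction spaces then form a \emph{trivial} line bundle over any complete curve of bad twists $\alpha$. If this curve generates $\Pic^0(X)$, the obstruction must live on fibers of the Albanese map, and so it survives any twist by an ample divisor from $A$. After such a twist we can show directly that it vanishes.

Several of the tools are borrowed. The comparison of multiplicities at a point and along a subvariety goes back to \cite{Dem,ELN}, and differentiation in parameter directions to \cite{EKL}. The use of the Poincar\'e bundle is modeled on the work of Pareschi and Popa \cite{PP1}.

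\section{Results on Seshadri constants}

Throughout, $X$ is a smooth complex projective threefold and $L$ is an ample divisor on $X$. Curves and surfaces are irreducible and reduced, and $\equiv$ denotes numerical equivalence. For multiplier ideals and the vanishing theorems of Kawamata--Viehweg and Nadel we refer to \cite{Laz}.

\begin{definition}
(1) A divisor $M$ \emph{generates $k$-jets} at $x$ if $H^0(M)\to M\otimes\sO_X/\fm_x^{k+1}$ is surjective.

(2) The \emph{Seshadri constant} of an ample divisor $D$ at $x$ is
$$
\ep(D,x)=\inf_{C\ni x}\frac{DC}{\mult_xC}.
$$
\end{definition}

Let $\pi$ be the blow-up of $x$, with exceptional divisor $E$, and let $c>0$ be rational. Then $\ep(D,x)>c$ if and only if $\pi^*D-cE$ is ample. Hence this condition is Zariski open in $x$. It implies that $kD$ generates $\lfloor kc\rfloor$-jets at $x$ for large $k$ (see \cite[\S5.1]{Laz}).

\begin{theorem}\label{AS} {\bf (Angehrn--Siu {\rm\cite{AS}}).}
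If $m\geq10$, then $|K_X+mL|$ is base point free and separates any two distinct points of $X$.
\end{theorem}

Since $\Pic^0(X)$ is divisible, the same holds for $K_X+mL+\alpha$ for every $\alpha\in\Pic^0(X)$.

\begin{theorem}\label{Nak} {\bf (Nakamaye {\rm\cite{Nak}}).}
At a very general point $x\in X$ one has $\ep(L,x)\geq\frac12$.
\end{theorem}

\begin{theorem}\label{EL} {\bf (Ein--Lazarsfeld {\rm\cite{EL2}}).}
Let $C_\tau$ be a nonconstant algebraic family of curves on a smooth projective surface, with marked points $y_\tau$ such that $\mult_{y_\tau}C_\tau\geq e$. Then $C_\tau^2\geq e(e-1)$.
\end{theorem}

We need the following consequence for singular surfaces.

\begin{lemma}\label{surface}
Let $S\subset X$ be a surface which has multiplicity $\mu$ along a curve $\Gamma\subset S$. If $p\in\Gamma$ is very general, then every curve $C\subset S$ satisfies
$$
\mult_pC\leq\mu\cdot LC.
$$
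\end{lemma}

\begin{proof}
Let $S'$ be the minimal resolution of the normalization of $S$, and let $L'$ be the pullback of $L$. It is nef and big. Let $\Gamma'\subset S'$ be a curve dominating $\Gamma$. We claim that at a very general point $y\in\Gamma'$, every curve $C'\subset S'$ satisfies $\mult_yC'\leq L'C'$.

Otherwise, since the Hilbert scheme has countably many components, there is a family $(C_\tau,y_\tau)$ with the points $y_\tau$ dense in $\Gamma'$, $\mult_{y_\tau}C_\tau\geq e$ and $L'C_\tau\leq e-1$. If $C_\tau$ is constant, then $C_\tau=\Gamma'$ and $e=1$, which contradicts $L'\Gamma'>0$. If $C_\tau$ moves, then $L'C_\tau>0$, so $e\geq2$. Theorem \ref{EL} and the Hodge index theorem then give $(e-1)^2\geq(L'C_\tau)^2\geq e(e-1)$, which is absurd. This proves the claim.

The map $S'\to S$ is finite over $p$, and the claim holds at all the preimages $p_i$ of $p$. Two general elements of $\fm_p$ generate an ideal of some colength $e_i$ in $\sO_{S',p_i}$, and $\sum e_i=\mu$. This ideal contains $\fm_{p_i}^{e_i}$. The lemma is clear for $C=\Gamma$. Any other curve $C\subset S$ through $p$ meets the smooth locus of $S$, so it has a birational transform $C'$. On each branch of $C'$ at $p_i$ we have $\ord(\fm_p)\leq e_i\ord(\fm_{p_i})$. Therefore
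$$
\mult_pC\leq\sum_ie_i\mult_{p_i}C'\leq\mu\cdot LC.
$$
\end{proof}

\section{Some technical results}

In this section we make no assumption on $q(X)$. We begin with a count of conditions.

\begin{lemma}\label{count}
Let $D$ be an ample divisor and let $p$ be a smooth point of a curve $\Gamma\subset X$. Let $e,s,t$ be positive rational numbers such that
$$
\ep(D,p)>e\geq s,\qquad 3es^2-2s^3\geq t^3 .
$$
Then for any $x\in X$ and any sufficiently large and divisible $k$, there is a section $\sigma\in H^0(kD)$ with $\mult_x\sigma\geq kt$ and $\mult_\Gamma\sigma<ks$.
\end{lemma}

\begin{proof}
Choose a rational number $e'$ with $e<e'<\ep(D,p)$. Then $H^0(kD)$ maps onto $\sO_{X,p}/(\sI_\Gamma^{ks}+\fm_p^{ke'})$. The length of this ring is asymptotic to
$$
k^3\int_0^sr(e'-r)\,dr=\frac{k^3}{6}(3e's^2-2s^3).
$$
This bounds from below the codimension of the subspace defined by $\mult_\Gamma\geq ks$. The subspace defined by $\mult_x\geq kt$ has codimension at most $k^3t^3/6+O(k^2)$, which is smaller. So the second subspace is not contained in the first.
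\end{proof}

\begin{lemma}\label{small}
The closed set $B=\{\,x\in X\mid\ep(L,x)\leq\frac17\,\}$ has dimension at most one.
\end{lemma}

\begin{proof}
Suppose that $B$ contains a surface $S$. By countability of the components of the Hilbert scheme, we can find a smooth affine variety $T$, a dominant morphism $y:T\to S$ and a flat family of curves $\sC\subset X\times T$ such that
\begin{equation}\label{ratio}
LC_\tau<\tfrac{3}{20}\mult_{y(\tau)}C_\tau\qquad\text{for all }\tau\in T.
\end{equation}
The closure of the image of $\sC$ in $X$ is irreducible and contains $S$. It is not equal to $S$, by Lemma \ref{surface} applied to a general hyperplane section of $S$. Hence $\sC\to X$ is dominant.

Put $s=\frac15$ and $t=\frac7{20}$, and let $k$ be divisible by $20$. Let $\sigma\in H^0(kL)\otimes\sO(T)$ vanish to order $\geq kt$ along the graph of $y$. We claim that
\begin{equation}\label{along}
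\mult_{\sC}\sigma>ks .
\end{equation}
Apply to $\sigma$ any differential operator on $T$ of order $\leq ks$. The result vanishes to order $\geq 3k/20$ along the graph, so it vanishes on $\sC$ by (\ref{ratio}). At a general point, $\sC$ is smooth over $X$. There we can complete local coordinates of $X$ to local coordinates of $X\times T$ by functions $u_1,u_2,\dots$ such that $\sC=\{u_1=u_2=0\}$. All derivatives of $\sigma$ of order $\leq ks$ with respect to the $u_i$ vanish on $\sC$. This gives (\ref{along}).

Now let $\tau\in T$ be very general. For every $k$, the evaluation map from $H^0(kL)\otimes\sO_T$ to the bundle of $(kt-1)$-jets along the graph has constant rank near $\tau$. So every section of $kL$ with multiplicity $\geq kt$ at $y(\tau)$ extends to a section $\sigma$ as above. By (\ref{along}), it has multiplicity $>ks$ along $C_\tau$.

On the other hand, since $\sC\to X$ is dominant, Theorem \ref{Nak} shows that $C_\tau$ has a smooth point $p$ with $\ep(L,p)>e:=0.495$. We have $3es^2-2s^3=0.0434$ and $t^3=0.042875$. This contradicts Lemma \ref{count}.
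\end{proof}

Let $D$ be an ample divisor with $D^3>64$, and let $x\in X$. Denote by $\fb_k$ the base ideal of $H^0(\fm_x^{4k}(kD))$. It is nonzero for large $k$. Let $\sJ(D;x)$ be the asymptotic multiplier ideal of the graded sequence $\fb_\bullet$. Thus $\sJ(D;x)=\sJ(\fb_k^{1/k})$ for all sufficiently large and divisible $k$.

\begin{lemma}\label{ideal}
The ideal $\sJ=\sJ(D;x)$ has the following properties.
\begin{enumerate}
\item[\rm(1)] $\sJ\subset\fm_x^2$.
\item[\rm(2)] If $M-K_X-D$ is ample, then $H^i(\sJ(M))=0$ for $i>0$.
\item[\rm(3)] The zero locus $V(\sJ)$ contains no curve which meets the open set $\{\,p\mid\ep(D,p)>22\,\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\sJ\subset\sJ(\fm_x^4)=\fm_x^2$, and (2) is Nadel's theorem. For (3), let $\Gamma$ be a curve which meets the open set. Apply Lemma \ref{count} with $e=22$, $s=1$ and $t=4$. It shows that $\fb_k$ has multiplicity $<k$ along $\Gamma$. So $\sJ$ is trivial at a general point of $\Gamma$.
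\end{proof}

Let $\Sigma$ be the set of points at which some one-dimensional component of $B$ has multiplicity $\geq4$. It is finite by Lemma \ref{small}.

\begin{proposition}\label{one}
For every $x\in X$ there are ideal sheaves $\sJ\subset\fm_x^2\subset\sI$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\dim V(\sJ)\leq1$.
\item[\rm(2)] $\sI/\fm_x^2$ has length at most one, and $\sI=\fm_x^2$ if $x\notin\Sigma$.
\item[\rm(3)] If $M-K_X-162L$ is nef, then $H^1(\sI(M))=0$ and $H^i(\sJ(M))=0$ for $i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\sJ=\sJ(155L;x)$. Since $155/7>22$, Lemma \ref{ideal} shows that every curve in $V(\sJ)$ is a component of $B$. This gives (1) and the assertion on $\sJ$ in (3). Let $M$ be as in (3). None of the choices below depends on $M$.

\smallskip
\emph{Step 1. A filtration.} Write $\sJ=\sJ(\fb_k^{1/k})$, and let $\pi:Y\to X$ be a projective log resolution of $\fb_k$. Then $\pi^*(155L)\equiv P+\sum f_jE_j$, where $P$ is nef, $f_j\geq0$, and $\sum E_j$ is a simple normal crossing divisor containing the exceptional locus. Choose small rational numbers $\delta_j>0$ such that $\pi^*L-\sum\delta_jE_j$ is ample and $\lfloor f_j+\delta_j\rfloor=\lfloor f_j\rfloor$. For rational $t\in[0,1]$ put
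$$
\Delta=\sum(f_j+\delta_j)E_j,\qquad G_t=K_{Y/X}-\lfloor t\Delta\rfloor,\qquad \sJ_t=\pi_*\sO_Y(G_t).
$$
Then $\sJ_0=\sO_X$ and $\sJ_1=\sJ$. We take the $\delta_j$ general, so that at each jump $t$ the divisor $\lfloor t\Delta\rfloor$ increases by a single prime divisor $E$. We write $\sJ_{t-}=\pi_*\sO_Y(G_t+E)$ for the ideal just before the jump.

For $t>0$ the divisor $\pi^*(156L)-t\Delta$ is ample. Hence
\begin{equation}\label{adjoint}
\pi^*M+G_t\equiv K_Y+\{t\Delta\}+6\pi^*L+(\text{ample}).
\end{equation}
By Kawamata--Viehweg vanishing, $R^1\pi_*\sO_Y(G_t)=0$ and $H^1(\sJ_t(M))=0$. Thus at a jump we have
$$
\sF_t:=\sJ_{t-}/\sJ_t=\pi_*\sO_E(G_t+E),
$$
and $H^0(\sJ_{t-}(M))\to H^0(\sF_t(M))$ is surjective. We call the jump \emph{good} if
$$
H^0(\sF_t(M))\lra(\sF_t/\fm_x^2\sF_t)(M)
$$
is surjective for every $M$ as in (3).

\smallskip
\emph{Step 2. Centers of small multiplicity.} The sheaf $\sF_t$ is torsion free on $W=\pi(E)$. So if $\sF_t\neq0$, then $W\subset V(\sJ)$. The jump is clearly good if $\sF_t=0$, if $W$ is a point, or if $x\notin W$. In the remaining case, $W$ is a one-dimensional component of $B$ through $x$.

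Let $\nu:\widetilde W\to W$ be the normalization and let $\rho:E\to\widetilde W$ be the induced map. Then $\sF_t=\nu_*\sG$, where $\sG=\rho_*\sO_E(G_t+E)$ is a nonzero vector bundle. Write $\fm_x\sO_{\widetilde W}=\sO_{\widetilde W}(-Z)$, so that $\deg Z=\mult_xW$ and
\begin{equation}\label{fiber}
\sF_t/\fm_x^j\sF_t=\nu_*(\sG|_{jZ})\qquad(j\geq1).
\end{equation}
Suppose that $\mult_xW\leq3$. Then $6\nu^*L-2Z$ has nonnegative degree. The divisor $E$ does not occur in $\{t\Delta\}$, so (\ref{adjoint}) gives
$$
(\pi^*M+G_t+E)|_E-2\rho^*Z\equiv K_E+\{t\Delta\}|_E+(\text{ample}).
$$
This line bundle has no $H^1$ on $E$. By the Leray sequence, $H^1(\sG(\nu^*M-2Z))=0$, and the jump is good. In particular, all jumps are good if $x\notin\Sigma$.

\smallskip
\emph{Step 3. Counting generators.} We claim that a jump $t$ is good whenever the image of $\sJ_{t-}$ in $\sO_X/\fm_x^2$ has dimension at least two. In this case the stalk of $\sJ_{t-}$ at $x$ is either the unit ideal, or it contains two members of a regular system of parameters. The quotient of $\sO_{X,x}$ by two such parameters is a discrete valuation ring. So in both cases the stalk is generated by at most three elements, and the same is true of its quotient $\sF_{t,x}$. If $W$ is a curve as in Step 2, then (\ref{fiber}) gives
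$$
\mult_xW\leq\operatorname{rank}\sG\cdot\deg Z=\dim\sF_t/\fm_x\sF_t\leq3 .
$$
The claim now follows from Step 2.

\smallskip
\emph{Step 4.} If $x\notin\Sigma$, let $t_0=1$. If $x\in\Sigma$, let $t_0$ be the first jump for which the image of $\sJ_{t_0}$ in $\sO_X/\fm_x^2$ has dimension $\leq1$. Put $\sI=\sJ_{t_0}+\fm_x^2$. Then (2) holds, and all jumps $t\leq t_0$ are good. The module $\sO_X/\sI$ is filtered with graded pieces
$$
(\sJ_{t-}+\fm_x^2)/(\sJ_t+\fm_x^2),\qquad t\leq t_0 .
$$
Each piece is a quotient of $\sF_t/\fm_x^2\sF_t$, so $H^0(\sJ_{t-}(M))$ maps onto it. Hence $H^0(M)\to M\otimes\sO_X/\sI$ is surjective. Since $H^1(M)=0$ by Kodaira vanishing, we obtain $H^1(\sI(M))=0$.
\end{proof}

\section{Effective very ampleness}

From now on we assume that $q(X)>0$. We fix $m\geq m(X)$ and an ample divisor $H$ on $A$, and we write
$$
M=K_X+mL,\qquad\mu=\mu(X).
$$
We first allow a large twist from the Albanese variety.

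\begin{proposition}\label{relative}
For every $x\in X$, we have $H^1(\fm_x^2(M+ra^*H))=0$ for $r\gg0$.
\end{proposition}

\begin{proof}
Let $F$ be the reduced fiber of $a$ through $x$. Since $a$ is not constant, $\dim F\leq2$. Put
$$
D_r=23\mu L+ra^*H,\qquad U_r=\{\,p\in X\mid\ep(D_r,p)>22\,\}.
$$
The open sets $U_r$ increase with $r$, so they are all equal to one open set $U$ for large $r$.

We claim that $U$ meets every curve $\Gamma\subset F$. Let $p\in\Gamma$ be very general. Each component of $F$ through $p$ is either $\Gamma$ itself or a vertical surface containing $\Gamma$. By Lemma \ref{surface}, every curve $C\subset F$ satisfies $\mult_pC\leq\mu\cdot LC$. Let $\pi$ be the blow-up of $p$, with exceptional divisor $E$. Then $\pi^*(23\mu L)-23E$ is nef over $A$. Since $\pi^*(23\mu L)-\delta E$ is ample for small $\delta>0$, the divisor $\pi^*(23\mu L)-22E$ is ample over $A$. Hence $\pi^*D_r-22E$ is ample for large $r$, which means that $p\in U$.

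Take $r$ so large that $U_r=U$ and $\fm_{a(x)}^4(rH)$ is globally generated on $A$. For large $k$, the base locus of $H^0(\fm_x^{4k}(kD_r))$ is then contained in $F$. So the zero locus of $\sJ(D_r;x)$ lies in $F$. By the claim and Lemma \ref{ideal} (3), it contains no curve. Thus $\fm_x^2/\sJ(D_r;x)$ has finite length. Since $m>23\mu$, the proposition follows from Lemma \ref{ideal} (2).
\end{proof}

For $x\in X$, consider the closed set
$$
V_x=\{\,\alpha\in\Pic^0(X)\mid H^1(\fm_x^2(M+\alpha))\neq0\,\}.
$$
If $\alpha\notin V_x$, then $M+\alpha$ generates $1$-jets at $x$. We say that a curve in $\Pic^0(X)$ \emph{generates} $\Pic^0(X)$ if it lies in no translate of a proper abelian subvariety.

\begin{theorem}\label{curve}
The set $V_x$ contains no complete curve which generates $\Pic^0(X)$.
\end{theorem}

\begin{proof}
Suppose that there is such a curve, and let $T$ be its normalization. We may assume that $a(x)=0$, and we identify $\Pic^0(X)$ with $\Pic^0(A)$. Let $\sP_A$ be the pullback of the normalized Poincar\'e bundle to $A\times T$, and let $\sP$ be its pullback to $X\times T$. Then $\sP$ is trivial on $\{x\}\times T$. On both products we denote the projections by $p_1$ and $p_2$.

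Let $\sJ\subset\fm_x^2\subset\sI$ be the ideals of Proposition \ref{one}, and put
$$
\sK=(\fm_x^2/\sJ)(M).
$$
The support of $\sK$ has dimension $\leq1$. By Proposition \ref{one} (3), for every nef divisor $N$ we have
\begin{equation}\label{compare}
H^1(\sK(N))\cong H^1(\fm_x^2(M+N)),\qquad H^1\bigl((\sI/\sJ)(M+N)\bigr)=0 .
\end{equation}
We compute in two ways the vector space
$$
Q=H^2\bigl(X\times T,\ p_1^*\sK\otimes\sP\otimes p_2^*\omega_T\bigr).
$$

\emph{Projection to $T$.} Consider the exact sequence
$$
0\lra\sK\lra(\sI/\sJ)(M)\lra(\sI/\fm_x^2)(M)\lra0 .
$$
Since $V_x\neq\emptyset$, we have $\sI\neq\fm_x^2$. So the last term is the skyscraper sheaf $\mathbb C_x$. Pull the sequence back to $X\times T$, tensor it with $\sP$, and apply $p_{2*}$. The three sheaves are flat over $T$, and their supports have fibers of dimension $\leq1$. Hence $R^1p_{2*}$ commutes with base change for them. By (\ref{compare}), it vanishes on the middle term. We obtain a surjection
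$$
\sO_T\cong p_{2*}(p_1^*\mathbb C_x\otimes\sP)\lra R^1p_{2*}(p_1^*\sK\otimes\sP).
$$
Because $T$ maps into $V_x$, (\ref{compare}) shows that the target has a nonzero fiber at every point of $T$. So the surjection is an isomorphism, and the Leray spectral sequence gives
\begin{equation}\label{nonzero}
Q\cong H^1(T,\omega_T)\neq0 .
\end{equation}

\emph{Projection to $X$.} On $A$, consider the sheaf
$$
\sR=R^1p_{1*}(\sP_A\otimes p_2^*\omega_T).
$$
By base change and Serre duality, it is supported on the kernel of the homomorphism $A\to\Pic^0(T)$ defined by $\sP_A$. This kernel is finite, because $T$ generates $\Pic^0(A)$. So $\sR$ has finite length. The top direct image commutes with base change and with tensor products, so
$$
R^1p_{1*}(p_1^*\sK\otimes\sP\otimes p_2^*\omega_T)=\sK\otimes a^*\sR .
$$
The direct image in degree zero has support of dimension $\leq1$, hence no $H^2$. Therefore
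$$
Q\cong H^1(X,\sK\otimes a^*\sR).
$$

Choose $r$ as in Proposition \ref{relative}. By (\ref{compare}), $H^1(\sK(ra^*H))=0$. Since $\sR$ has finite length, it is a quotient of a direct sum of copies of $\sO_A(rH)$. So $\sK\otimes a^*\sR$ is a quotient of a direct sum of copies of $\sK(ra^*H)$. On sheaves with support of dimension $\leq1$, the functor $H^1$ is right exact. It follows that $Q=0$, which contradicts (\ref{nonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{AS}, every system $|M+\alpha|$ is base point free and separates points. By Proposition \ref{one}, $V_x$ is empty for $x\notin\Sigma$. Hence $M+\alpha$ is very ample for all $\alpha$ outside the finite union $\bigcup_{x\in\Sigma}V_x$.

The abelian variety $\Pic^0(X)$ has positive dimension, so it contains a curve which generates it. By Theorem \ref{curve}, each $V_x$ is therefore a proper closed subset. If $A$ is simple, then every curve generates $\Pic^0(X)$, so each $V_x$ is finite.
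\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Here $m(X)=162$. Fix an ample divisor $L_0$. Multiplication by $m$ is surjective on $\Pic^0(X)$. So for each $m\geq162$, the divisor $K_X+m(L_0+\beta)$ is very ample for $\beta$ in a dense open set.

Only finitely many $m$ need to be considered. Indeed, let $H'$ be very ample on $X$. Once $mL_0-5H'$ is nef, $K_X+m(L_0+\beta)$ is very ample for every $\beta$, by Kodaira vanishing and Castelnuovo--Mumford regularity.

In case (1) there is no vertical surface. In case (2) every vertical surface is a component of a fiber, so $\mu(X)\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Start from any smooth projective model $X_0$. Let $S_0$ be the union of its finitely many singular vertical surfaces. Let $X\to X_0$ be a log resolution of $S_0$ which is an isomorphism outside $S_0$, after enlarging $S_0$ to contain every vertical surface in the same fibers of the Albanese map. A vertical surface of $X$ is then either a component of the total transform of $S_0$, or isomorphic to a smooth vertical surface of $X_0$. So all vertical surfaces of $X$ are smooth, and $\mu(X)=1$. Now apply Corollary \ref{cor1}.
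\end{proof}

\begin{example}
The Seshadri constants in Corollary \ref{cor1} can be arbitrarily small along a whole curve. Given $\delta>0$, Miranda's construction \cite[\S5.2]{Laz} gives a smooth surface $S$, an ample divisor $L_S$ and a curve $C\subset S$ through a point $p$, with $L_SC<\delta\mult_pC$. Let $\Gamma$ be a smooth curve of positive genus, with an ample divisor $L_\Gamma$. Let $X\to S\times\Gamma$ be any double cover branched along a smooth ample divisor, and let $L$ be the pullback of $L_S\boxtimes L_\Gamma$.

The preimages of the curves $C\times\{t\}$ show that $\ep(L,x)<2\delta$ at every point $x$ over $\{p\}\times\Gamma$. At these points the usual criterion $m\,\ep(L,x)>4$ for $1$-jets requires $m>2/\delta$. On the other hand, every vertical surface is a component of a double cover of $S$, so $\mu(X)\leq2$. Hence $K_X+162L+\alpha$ is very ample for general $\alpha$, however small $\delta$ is.
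\end{example}

\begin{thebibliography}{99}

\bibitem{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem{Dao} K. Dao, \emph{Fujita's very ampleness conjecture for $\mathbb P^{n-1}$-bundles over curves}, arXiv:2611.09532.

\bibitem{Dem} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{EL1} L. Ein and R. Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem{EL2} L. Ein and R. Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

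\bibitem{ELN} L. Ein, R. Lazarsfeld and M. Nakamaye, \emph{Zero-estimates, intersection theory, and a theorem of Demailly}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 183--207.

\bibitem{Fuj} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

\bibitem{Han} J. Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem{Nak} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3285--3297.

\bibitem{OAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{PP1} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

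\bibitem{PP3} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties III: relationship with generic vanishing and applications}, Clay Math. Proc. \textbf{14} (2011), 141--167.

\bibitem{Rei} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem{Siu1} Y.-T. Siu, \emph{Effective very ampleness}, Invent. Math. \textbf{124} (1996), 563--571.

\bibitem{Siu2} Y.-T. Siu, \emph{Multiplier ideal sheaves in complex and algebraic geometry}, arXiv:math/0504259.

\bibitem{Tan} S.-L. Tan, \emph{Effective behavior of multiple linear systems}, arXiv:math/0312078.

\end{thebibliography}

\end{document}
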